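\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{On product filtrations and the Fox quotients of semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For $G=N\rtimes T$ and $H=G,N,T$, Hartl analysed the groups
$Q_n(G,H)=I^{n-1}(G)I(H)/I^n(G)I(H)$ by means of enveloping rings and torsion
products, for $n\le4$ in general and for all $n$ under torsion-freeness
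hypotheses. We give a short proof of his theorems. The main step is a
telescoping argument which presents, in every degree, the filtration quotients
of a tensor product of two filtered free abelian groups. The low-degree
quotients of the factors $N$ and $T$ come from one computation with Fox
derivatives.
\end{abstract}

\noindent{\large\bf Introduction.}\quad
Let $I(G)$ be the augmentation ideal of the integral group ring of a group $G$.
A subgroup $H$ gives rise to the Fox quotients
$Q_n(G,H)=I^{n-1}(G)I(H)/I^n(G)I(H)$, and the case $H=G$ yields the
augmentation quotients $Q_n(G)$. By Quillen \cite{Qu}, the latter agree
rationally with the components of the enveloping ring of the Lie ring of $G$.
Over $\Z$, torsion creates further relations. Bachmann and Gruenenfelder
\cite{BG} settled degree $2$, Tahara \cite{Ta3}, \cite{Ta4} treated degrees $3$
and $4$ for finite groups, and Hartl \cite{H1}, \cite{H2} described the third
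quotients functorially. For $G=N\rtimes T$, Tahara \cite{Ta} and Khambadkone
\cite{Kh1} split $Q_n(G,H)$ into summands living in $\Z N$ or $\Z T$ and one
mixed summand. The mixed summand was computed in low degrees by Khambadkone
\cite{Kh2} and by Karan and Vermani \cite{KV2}, \cite{KV3}, under finiteness or
torsion-freeness hypotheses. Hartl \cite{H3} removed these hypotheses for
$n\le4$ and treated all $n$ in the torsion-free case. His proof strips off one
layer of the mixed summand at a time by an amalgamation sequence. Degree $4$
then takes four such sequences and the snake lemma, and the torsion-free case
takes a separate argument. The third quotients of the factors are imported from
\cite{H1} and \cite{H2}.

In this paper we reprove the main results of \cite{H3}, namely its Theorems 2.1,
2.3, 2.4, 3.1 and 3.4 with their corollaries and explicit formulas. No result of
\cite{H1}, \cite{H2} or \cite{H3} is used. There are two ingredients. First, a
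relation in the mixed summand is an equation $x_1+\dots+x_{n-1}=0$, and its
partial sums are a compatible family of elements of torsion products. This gives
one presentation valid in all degrees (Proposition \ref{key}), from which the
cases $n=2,3,4$ and the torsion-free case are read off. Second, one free
presentation yields both the third augmentation quotient and the third Fox
quotient of a single group (Theorem \ref{one}). It also shows that the additive
relation $\delta_5$ of \cite{H3} comes from a homomorphism.

The statements of sections 2 and 3 and the operators $\delta_i,\xi_i$ are
Hartl's, as is the binomial expansion at the end of section 4. Viewing a torsion
product as an intersection is classical; compare \cite{MP1}. Combining Fox
derivatives with elementary divisors is a standard method for free group rings
\cite{Gu}, and close relatives of the subgroup $Y_3$ below are studied in
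\cite{HMP} and \cite{MP2}. Propositions \ref{split} and \ref{tf} are known, and
we include their short proofs.

Section 1 deals with the preliminaries, sections 2 and 3 state the theorems, and
sections 4 and 5 prove them.

\section{Notation and preliminary results}

We write $\Tor=\Tor_1^\Z$ and $[a,b]=aba^{-1}b^{-1}$. By \cite[V.6]{ML}, a
torsion product is generated by symbols $\langle x,k,y\rangle$ with $k\in\Z$,
$kx=0$ and $ky=0$. The connecting homomorphism of an extension in the first
variable sends this symbol to $k\tilde x\ot y$, where $\tilde x$ lifts $x$, and
likewise in the second variable.

\begin{lemma}\label{tor}
For free abelian groups $A'\subset A$ and $B'\subset B$ there is a natural
isomorphism
\[ \Tor(A/A',B/B')\cong\big((A'\ot B)\cap(A\ot B')\big)\big/(A'\ot B'), \]
under which $\langle\bar a,k,\bar b\rangle$ corresponds to $k\,a\ot b$.
\end{lemma}

\begin{proof}
Both sides are the kernel of $A'\ot(B/B')\to A\ot(B/B')$.
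\end{proof}

A \emph{filtered group} will be a free abelian group $A$ with subgroups
$A=A_1\supset A_2\supset\cdots$. Put $\bar A_i=A_i/A_{i+1}$ and write $[a]$ for
classes in these quotients. For two filtered groups, the connecting homomorphisms
$\tau_1,\tau_2$ of the extensions $A_i/A_{i+2}$ and $B_j/B_{j+2}$ combine to
\begin{equation}\label{delta}
\begin{gathered}
\delta^{ij}=(-\tau_1,\tau_2)\colon\Tor(\bar A_i,\bar B_j)\to
(\bar A_{i+1}\ot\bar B_j)\oplus(\bar A_i\ot\bar B_{j+1}),\\
\langle[a],k,[b]\rangle\mapsto\big(-[ka]\ot[b],\ [a]\ot[kb]\big).
\end{gathered}
\end{equation}

Let $\cG=(K_{(i)})_{i\ge1}$ be an N-series of a group $K$, that is, a descending
chain with $K_{(1)}=K$ and $[K_{(i)},K_{(j)}]\subset K_{(i+j)}$. For $n\ge1$ let
$\Lambda_n$ be the ideal of $\Z K$ spanned by the products
$(a_1-1)\cdots(a_r-1)$ with $a_s\in K_{(i_s)}$ and $\sum i_s\ge n$. For $n\le0$
put $\Lambda_n=\Z K$. The lower central series $\gamma=(K_i)$ gives
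$\Lambda_n=I^n(K)$. Set $Q^\cG_n(K)=\Lambda_n/\Lambda_{n+1}$,
$K^{AB}=K/K_{(2)}$ and $K^{ab}=K/K_2$.

Let $U^\cG$ be the enveloping ring of the graded Lie ring
$L^\cG=\bigoplus K_{(i)}/K_{(i+1)}$. An element $a\in K_{(i)}$ has a class
$(a)_i\in U_i^\cG$, and we put $\bar a=(a)_1$. Quillen's map
$\theta^\cG\colon U^\cG\to\bigoplus Q_n^\cG(K)$ is the ring epimorphism
$(a)_i\mapsto[a-1]$. The binomial theorem gives
\begin{equation}\label{binom}
k(a-1)\equiv a^k-1-\tbinom k2(a-1)^2-\tbinom k3(a-1)^3\pmod{I^4(K)}.
\end{equation}
So if $a^k\in K_{(2)}$, then $\theta^\cG$ maps
\[ a^{\{k\}}=(a^k)_2-\tbinom k2\bar a^2\in U_2^\cG \]
to the class of $k(a-1)$.

When $G=N\rtimes T$, we give $T$ its lower central series and $N$ the N-series
$\cN$ with $N_{(i+1)}=[N_{(i)},G]$. The enveloping rings are then written $U(T)$
and $U(N)$, and $\Lambda_i$ refers to $\cN$. Put
\[ \cK_n=\sum_{i=1}^{n-1}\Lambda_iI^{n-i}(T),\qquad
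   \cK'_n=\sum_{i=1}^{n-1}I^i(T)\Lambda_{n-i-1}I(N). \]
The group $\cK'_n$ is called $\Gamma^*_{n-1}I(N)$ in \cite{H3}.

\begin{prop}[\cite{Ta}, \cite{Kh1}]\label{split}
For $G=N\rtimes T$ and $n\ge2$,
\begin{align*}
Q_n(G)&=Q_n^\cN(N)\oplus Q_n(T)\oplus\cK_n/\cK_{n+1},\\
Q_n(G,T)&=Q_n(T)\oplus\cK_n/\cK_{n+1},\\
Q_n(G,N)&=\Lambda_{n-1}I(N)/\Lambda_nI(N)\oplus\cK'_n/\cK'_{n+1}.
\end{align*}
\end{prop}

\begin{proof}
Let $S_n=\sum_{i=0}^n\Lambda_iI^{n-i}(T)$. Then $S_0=\Z G$, and
$S_n\subset I^n(G)$ because $N_{(i)}\subset G_i$. Conjugation by $t\in T$ is
trivial on $L^\cN$, hence on $Q_i^\cN(N)$. So for $\lambda\in\Lambda_i$,
\[ (t-1)\lambda=t\lambda t^{-1}(t-1)+(t\lambda t^{-1}-\lambda)
   \in\Lambda_iI(T)+\Lambda_{i+1}. \]
As $I(G)=I(N)\oplus I(T)\oplus I(N)I(T)$, we get $I(G)S_n\subset S_{n+1}$, and
therefore $I^n(G)=S_n$. The anti-automorphism $g\mapsto g^{-1}$ shows that also
$I^n(G)=\sum_i I^{n-i}(T)\Lambda_i$. Splitting off the constants from $\Z N$ and
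$\Z T$ gives $I^n(G)=\Lambda_n\oplus I^n(T)\oplus\cK_n$,
$I^{n-1}(G)I(T)=I^n(T)\oplus\cK_n$ and
$I^{n-1}(G)I(N)=\Lambda_{n-1}I(N)\oplus\cK'_n$.
\end{proof}

\begin{prop}\label{tf}
If $K_{(i)}/K_{(i+1)}$ is torsion-free for $i\le m$, then for $i\le m$ the map
$\theta_i^\cG$ is bijective and $Q_i^\cG(K)$ is torsion-free.
\end{prop}

\begin{proof}
The argument is Quillen's, as adapted in \cite{H3}; see also
\cite[Theorem 5.3]{Ma}. Dividing by $K_{(m+1)}$ changes nothing in degrees
$\le m$, so we may assume $L=L^\cG$ torsion-free. Its finitely generated graded
subrings are free abelian. By the Poincar\'e--Birkhoff--Witt theorem, $U^\cG$ is
therefore torsion-free and embeds in $U^\cG\ot\Q$. Now $\theta^\cG\ot\Q$ is a map
of connected graded Hopf algebras. It is injective on the primitive elements
$L\ot\Q$, by the classical theorem that $K\cap(1+\Q\Lambda_i)=K_{(i)}$ for an
N-series with torsion-free factors (\cite{Ha}, \cite[Chapter III]{Pa}). Such a map
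is injective \cite[Proposition 3.9]{MM}, and hence so is $\theta^\cG$.
\end{proof}

We now treat the augmentation and Fox quotients of $K$ together. Let
$\cH=(H_j)$ be either $\cG$ or $\gamma$, and put
\[ J_n=\sum_{j\ge1}\Lambda_{n-j}I(H_j),\qquad
   V=U^\cG\ot_{U^\cH}U^\cH_{>0}. \]
In tensors of $V$, symbols on the left refer to $\cG$ and those on the right to
$\cH$. The map $\theta^\cH$ induces a $U^\cH$-linear map
$U^\cH_{>0}\to\bigoplus J_n/J_{n+1}$. Extending scalars gives
\[ \theta\colon V\to\textstyle\bigoplus_{n\ge1} J_n/J_{n+1},\qquad
   u\ot(h)_j\mapsto\theta^\cG(u)\,[h-1]. \]
For $\cH=\cG$ we have $J_n=\Lambda_n$, $V=U^\cG_{>0}$ and $\theta=\theta^\cG$.
For $\cH=\gamma$ we have $J_n=\Lambda_{n-1}I(K)$, and $V$ is the module
$U^{\cG\gamma}(K,K)$ of \cite{H3}.

Call a triple $(a,k,b)\in K\times\Z\times K$ \emph{admissible} if
$a^k,b^k\in K_{(2)}$, and then put
\[ \phi(a,k,b)=(a^k)_2\ot\bar b-(b^k)_2\ot\bar a
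   -\tbinom k2\,\bar a(\bar a-\bar b)\ot\bar b\ \in V_3. \]

\begin{theorem}\label{one}
The maps $\theta_1$ and $\theta_2$ are bijective. The map $\theta_3$ is
surjective, and its kernel consists of the elements
\begin{equation}\label{rel}
\sum_r\phi(a_r,k_r,b_r)-1\ot(e)_3,
\end{equation}
where the triples are admissible and $e=\prod_r[a_r,b_r^{k_r}]$ lies in $H_3$.
\end{theorem}

\begin{proof}
Let $X_j$ be a copy of the set $H_j$, let $F$ be the free group on
$X=\bigsqcup_{j\ge1}X_j$, and let $R$ be the kernel of $F\to K$. We denote
elements of $F$ and their images in $K$ by the same letters. Put $F_{(1)}=F$, and
let $F_{(n)}$ be generated by $[F,F_{(n-1)}]$ and the $X_j$ with $j\ge n$. This
subgroup maps onto $H_n$.

Let $M=\bigoplus_{x\in X}\Z K\,dx$ and let $d\colon F\to M$ be the Fox
derivative, so that $d(uv)=du+u\,dv$. The module map $M\to I(K)$,
$dx\mapsto x-1$, is onto with kernel $dR$ \cite[Theorem VI.6.3]{HS}. It maps
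$M_n=\bigoplus_j\bigoplus_{x\in X_j}\Lambda_{n-j}\,dx$ onto $J_n$.

Let $n\le3$. By induction, $\theta_i^\cG$ is bijective for $i<n$. Define an
epimorphism $\pi_n\colon M_n\to V_n$ on the summand of $x\in X_j$ by
$\lambda\,dx\mapsto(\theta^\cG_{n-j})^{-1}[\lambda]\ot(x)_j$, read as $0$ for
$j>n$. It kills $M_{n+1}$, and $\theta_n\pi_n$ is the natural surjection
$M_n\to J_n/J_{n+1}$, whose kernel is $M_{n+1}+(M_n\cap dR)$. The set
$Y_n=d^{-1}(M_n)$ is a subgroup of $F$. Since $K$ acts trivially on
$M_n/M_{n+1}$, the map $\psi_n=\pi_nd\colon Y_n\to V_n$ is a homomorphism. Thus
$\theta_n$ is onto and
\begin{equation}\label{ker}
\Ker\theta_n=\psi_n(R\cap Y_n).
\end{equation}

If $v\in F$ maps into $K_{(m)}$, then for every $u\in F$
\begin{equation}\label{comm}
\begin{aligned}
d[u,v]&=(1-uvu^{-1})\,du+(u-[u,v])\,dv\\
&\equiv(u-1)\,dv-(v-1)\,du\pmod{M_{m+2}}.
\end{aligned}
\end{equation}
We deduce by induction that $F_{(n)}\subset Y_n$ and
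\begin{equation}\label{lie}
\psi_n(w)=1\ot(w)_n\qquad(w\in F_{(n)}).
\end{equation}
Indeed, this is clear for $w\in X_j$, $j\ge n$. For $v\in F_{(n-1)}$,
(\ref{comm}) gives
$\psi_n[u,v]=\bar u\ot(v)_{n-1}-(v)_{n-1}\ot\bar u=1\ot([u,v])_n$.

The group $P=F/F_{(2)}$ is free abelian on $X_1$, and $d$ identifies it with
$M_1/M_2$. So $Y_1=F_{(1)}$ and $Y_2=F_{(2)}$, and by (\ref{ker}) and
(\ref{lie}) the maps $\theta_1,\theta_2$ are injective.

It remains to find $Y_3$. The abelian group $F_{(2)}/F_{(3)}$ is generated by
$X_2$ and the image of the commutator map on $P\wedge P$. We have
$M_2/M_3=\Z^{(X_2)}\oplus(K^{AB}\ot P)$. The map $d$ sends $X_2$ to the basis of
the first summand, and by (\ref{comm}) it sends $u\wedge v$ to
$l(u\wedge v)=\bar u\ot v-\bar v\ot u$ in the second. Hence $Y_3/F_{(3)}$ is the
image of $\Ker l$.

An element $z\in P\wedge P$ involves only a finitely generated direct summand of
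$P$. By the elementary divisor theorem, this summand has a basis $(p_i)$ whose
images in $K^{AB}$ generate a direct sum of cyclic groups. If
$z=\sum_{i<j}k_{ij}\,p_i\wedge p_j$, then $l(z)=0$ exactly when
$k_{ij}\bar p_i=k_{ij}\bar p_j=0$ for all $i<j$. So $Y_3$ consists of the
elements $\prod_r[a_r,b_r^{k_r}]\,e^{-1}$, where $e\in F_{(3)}$ and the triples
are lifts of admissible ones.

For such a triple, $d(b^k)\equiv\big(k+\binom k2(b-1)\big)db$ modulo $M_3$. So
(\ref{comm}) with $m=2$ gives
\[ d[a,b^k]\equiv\big(k(a-1)+\tbinom k2(a-1)(b-1)\big)db-(b^k-1)\,da\pmod{M_4}. \]
By (\ref{binom}) this means $\psi_3[a,b^k]=\phi(a,k,b)$. Now apply (\ref{ker})
and (\ref{lie}).
\end{proof}

Taking $\cH=\cG$ we recover the description of $Q_3^\cG(K)$ in \cite{H1}.

\begin{cor}\label{Q3}
There is a natural exact sequence
\[ \Tor(K^{AB},K^{AB})\xrightarrow{\delta_1}U_3^\cG\to Q_3^\cG(K)\to0,\qquad
   \delta_1\langle\bar a,k,\bar b\rangle=\bar a\,b^{\{k\}}-a^{\{k\}}\,\bar b. \]
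\end{cor}

\begin{proof}
The map $\delta_1$ is $\delta^{11}$ for $A_i=B_i=\Lambda_i$, followed by
multiplication in $U^\cG$, so it is a homomorphism. Here every $[a,b^k]$ lies in
$H_3$, with class $\bar a(b^k)_2-(b^k)_2\bar a$. Thus (\ref{rel}) equals
$-\sum_r\delta_1\langle\bar a_r,k_r,\bar b_r\rangle$.
\end{proof}

Taking $\cH=\gamma$ we recover the description of the third Fox quotient in
\cite{H2}, \cite{H3}. Let $\cR_3\subset V_3$ be the subgroup of elements
(\ref{rel}) in which all $k_r=1$.

\begin{cor}\label{F3}
Let $\cH=\gamma$. The rule $\langle\bar a,k,\bar b\rangle\mapsto[a,b^k]$ defines
a homomorphism $[\,,]\tau\colon\Tor(K^{AB},K^{AB})\to K_2/[K_{(2)},K_{(2)}]K_3$,
and there is a natural exact sequence of homomorphisms
\[ \Ker([\,,]\tau)\xrightarrow{\delta_5}V_3/\cR_3\to
   \Lambda_2I(K)/\Lambda_3I(K)\to0. \]
If $\prod_r[a_r,b_r^{k_r}]=e\prod_q[c_q,d_q]$ with $e\in K_3$ and
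$c_q,d_q\in K_{(2)}$, then
\[ \delta_5\Big(\sum_r\langle\bar a_r,k_r,\bar b_r\rangle\Big)
 =\sum_r\phi(a_r,k_r,b_r)-\sum_q\phi(c_q,1,d_q)-1\ot(e)_3. \]
The image of $\delta_5$ contains that of the homomorphism
\[ \delta_4\colon\Tor(K^{AB},K^{ab})\to V_3/\cR_3,\qquad
 \langle\bar a,k,\bar b\rangle\mapsto\bar a\ot b^{\{k\}}-a^{\{k\}}\ot\bar b. \]
\end{cor}

\begin{proof}
Keep the notation of the proof of Theorem \ref{one}. Let $C\subset Y_3$ be
generated by $F_{(3)}$ and the commutators of elements mapping into $K_{(2)}$.
Then $C$ maps onto $[K_{(2)},K_{(2)}]K_3$, and $\psi_3(R\cap C)=\cR_3$. Apply
Lemma \ref{tor} with $A=B=P$ and $A'=B'=\Ker(P\to K^{AB})$. The commutator map
on $P\ot P$ then induces an epimorphism $\Tor(K^{AB},K^{AB})\to Y_3/C$,
$\langle\bar a,k,\bar b\rangle\mapsto[a,b^k]$. Projecting to $K$ gives
$[\,,]\tau$. So $\Ker([\,,]\tau)$ maps onto
$(R\cap Y_3)C/C\cong(R\cap Y_3)/(R\cap C)$. Following this by $\psi_3$ gives
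$\delta_5$, and exactness is (\ref{ker}).

If $b^k\in K_2$, we may take $e=[a,b^k]$. Then
$1\ot(e)_3=\bar a\ot(b^k)_2-(b^k)_2\ot\bar a$, which shows that $-\delta_4$ is
the composite of $\delta_5$ with the map induced by $K^{ab}\to K^{AB}$.
\end{proof}

In \cite[Theorem 2.3]{H3} the same quotient appears as the cokernel of
$(\delta_4,\delta_5)$, with $\delta_5$ taken modulo the image of $\delta_4$. That
form follows at once.

\section{Fox and augmentation quotients up to degree four}

From now on $G=N\rtimes T$, and $V$ is formed with $K=N$, $\cG=\cN$ and
$\cH=\gamma$. The maps onto Fox and augmentation quotients below are induced by
the maps $\theta$ and multiplication in $\Z G$.

\begin{theorem}\label{deg2}
There are natural isomorphisms
\begin{align*}
Q_2(G)&\cong U_2(N)\oplus U_2(T)\oplus(N^{AB}\ot T^{ab}),\\
Q_2(G,T)&\cong U_2(T)\oplus(N^{AB}\ot T^{ab}),\\
Q_2(G,N)&\cong V_2\oplus(T^{ab}\ot N^{ab}).
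\end{align*}
\end{theorem}

\begin{theorem}\label{deg3}
For $n=3$, the summands in Proposition \ref{split} are given by Corollaries
\ref{Q3} and \ref{F3} and by the natural exact sequences
\begin{gather*}
\Tor(N^{AB},T^{ab})\xrightarrow{\delta_2}
 (U_2(N)\ot T^{ab})\oplus(N^{AB}\ot U_2(T))\to\cK_3/\cK_4\to0,\\
\Tor(T^{ab},N^{ab})\xrightarrow{\delta_3}
 (U_2(T)\ot N^{ab})\oplus(T^{ab}\ot V_2)\to\cK'_3/\cK'_4\to0.
\end{gather*}
Here, for $x\in N$ and $t\in T$,
\[ \delta_2\langle\bar x,k,\bar t\rangle=
   (-x^{\{k\}}\ot\bar t,\ \bar x\ot t^{\{k\}}),\qquad
   \delta_3\langle\bar t,k,\bar x\rangle=(-t^{\{k\}}\ot\bar x,\ \bar t\ot v), \]
where $v=\sum_i(\bar x_i\ot\bar x_i'-\bar x_i'\ot\bar x_i)
-\binom k2\bar x\ot\bar x$ if $x^k=\prod_i[x_i,x_i']$.
\end{theorem}

For degree four we use two pairs of filtered groups:
\[ \text{(I)}\ \ A_i=\Lambda_i,\ B_j=I^j(T);\qquad
   \text{(II)}\ \ A_i=I^i(T),\ B_j=\Lambda_{j-1}I(N). \]
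Section 1 identifies their first three quotients as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &i=1&i=2&i=3\\ \hline
\Lambda_i/\Lambda_{i+1}&N^{AB}&U_2(N)&\Coker\delta_1^N\\
I^i(T)/I^{i+1}(T)&T^{ab}&U_2(T)&\Coker\delta_1^T\\
\Lambda_{i-1}I(N)/\Lambda_iI(N)&N^{ab}&V_2&\Coker\delta_5
\end{array}
\end{equation}
Put $E_n=\bigoplus_{p=1}^{n-1}\bar A_p\ot\bar B_{n-p}$, listing the summands by
decreasing $p$. For the pair (I), $E_4$ is thus the cokernel of the map
$\xi_1=(\delta_1^N\ot1)\oplus(1\ot\delta_1^T)$ into the outer summands of
\[ (U_3(N)\ot T^{ab})\oplus(U_2(N)\ot U_2(T))\oplus(N^{AB}\ot U_3(T)). \]

\begin{theorem}\label{deg4}
{\rm(a)} Let
$\xi_2=\delta^{21}+\delta^{12}\colon
\Tor(\bar A_2,\bar B_1)\oplus\Tor(\bar A_1,\bar B_2)\to E_4$.
For the pairs {\rm(I)} and {\rm(II)}, respectively, there are natural exact
sequences
\begin{gather*}
\Ker\delta_2\xrightarrow{\xi_3}\Coker\xi_2\to\cK_4/\cK_5\to0,\\
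\Ker\delta_3\xrightarrow{\xi_3}\Coker\xi_2\to\cK'_4/\cK'_5\to0.
\end{gather*}

{\rm(b)} Suppose that $N^{AB}$ and $T^{ab}$ are finitely generated. Write their
torsion subgroups as direct sums of cyclic groups $\langle\bar n_i\rangle$ of
order $a_i$ and $\langle\bar t_j\rangle$ of order $b_j$, and let
$d_{ij}=\gcd(a_i,b_j)=a_ip_{ij}+b_jq_{ij}$. An element
$\omega=\sum_{i,j}\langle\bar n_i,k_{ij},\bar t_j\rangle$ of
$\Tor(N^{AB},T^{ab})$ lies in $\Ker\delta_2$ if and only if, for all $i,j$,
\begin{itemize}
\item[\rm(i)] $k_{ij}$ is odd or $k_{ij}/d_{ij}$ is even;
\item[\rm(ii)] $\prod_jt_j^{k_{ij}}=u_i^{a_i}v_i$ with $u_i\in T_2$, $v_i\in T_3$;
\item[\rm(iii)] $\prod_in_i^{k_{ij}}=y_j^{b_j}z_j$ with $y_j\in N_{(2)}$,
$z_j\in N_{(3)}$.
\end{itemize}
In that case $c_{ij}=\binom{k_{ij}}2/d_{ij}$ is an integer, and $\xi_3(\omega)$
is the class of
\[ \Big(-\sum_j\alpha'_j\ot\bar t_j,\ \
 \sum_in_i^{\{a_i\}}\ot\beta_i-\sum_j\alpha_j\ot t_j^{\{b_j\}},\ \
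 \sum_i\bar n_i\ot\beta'_i\Big), \]
where
\begin{align*}
\alpha_j&=(y_j)_2-\sum_iq_{ij}c_{ij}\bar n_i^2,&
\alpha'_j&=(z_j)_3-\sum_i\Big(p_{ij}c_{ij}\,n_i^{\{a_i\}}\bar n_i
 +\tbinom{k_{ij}}3\bar n_i^3\Big),\\
\beta_i&=(u_i)_2-\sum_jp_{ij}c_{ij}\bar t_j^2,&
\beta'_i&=(v_i)_3-\sum_j\Big(q_{ij}c_{ij}\,t_j^{\{b_j\}}\bar t_j
 +\tbinom{k_{ij}}3\bar t_j^3\Big).
\end{align*}
\end{theorem}

As in \cite{H3}, the unmixed summands of degree four are not determined here in
general. For $Q_4^\cN(N)$ and $Q_4(T)$ in the finite case, see \cite{Ta4}.

\section{Fox and augmentation quotients in the absence of torsion}

Throughout this section $n\ge2$.

\begin{theorem}\label{tfT}
Let $0\le k\le n-2$. Assume that $T_s/T_{s+1}$ is torsion-free for $1\le s\le k$
and that $N_{(s)}/N_{(s+1)}$ is torsion-free for $1\le s\le n-k-2$. Then,
naturally,
\[ Q_n(G)\cong\bigoplus_{i=0}^nQ_i^\cN(N)\ot Q_{n-i}(T),\qquad
   Q_n(G,T)\cong\bigoplus_{i=0}^{n-1}Q_i^\cN(N)\ot Q_{n-i}(T). \]
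\end{theorem}

\begin{cor}\label{corT}
If $T_s/T_{s+1}$ and $N_{(s)}/N_{(s+1)}$ are torsion-free for $s\le n$, then the
$i$-th summand above is $U_i(N)\ot U_{n-i}(T)$. If they are free abelian, then,
with $\mathrm{SP}^r$ the $r$-th symmetric power,
\[ Q_n(G)\cong\bigoplus_{\sum p(r_p+s_p)=n}\ \bigotimes_{p=1}^n
 \mathrm{SP}^{r_p}(N_{(p)}/N_{(p+1)})\ot\mathrm{SP}^{s_p}(T_p/T_{p+1}), \]
and $Q_n(G,T)$ is isomorphic to the sum of the terms in which some $s_p\ne0$.
\end{cor}

\begin{theorem}\label{tfN}
If $\Tor\big(Q_i(T),\,I(N)/\Lambda_{n-i-1}I(N)\big)=0$ for $1\le i\le n-2$, then,
naturally,
\[ Q_n(G,N)\cong\bigoplus_{i=0}^{n-1}Q_i(T)\ot
   \frac{\Lambda_{n-i-1}I(N)}{\Lambda_{n-i}I(N)}. \]
\end{theorem}

\begin{cor}\label{corN}
If $T_s/T_{s+1}$ is torsion-free for $s\le n$, this isomorphism holds with
$U_i(T)$ in place of $Q_i(T)$. If moreover $N$ is a free group and
$N_{(s)}/N_{(s+1)}$ is torsion-free for $s\le n$, then, non-naturally,
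\[ Q_n(G,N)\cong\bigoplus_{i=0}^{n-1}U_i(T)\ot U_{n-i-1}(N)\ot N^{ab}. \]
\end{cor}

\section{Proofs for section 2}

Let $A,B$ be any filtered groups and $n\ge2$. We write $A_pB_q$ for the subgroup
$A_p\ot B_q$ of $A\ot B$, and put $\Sigma_n=\sum_{p=1}^{n-1}A_pB_{n-p}$. Since
$N\cap T=1$, multiplication identifies $I(N)\ot I(T)$ with $I(N)I(T)$, and
$I(T)\ot I(N)$ with $I(T)I(N)$. So $\Sigma_n$ is $\cK_n$ for the pair (I) and
$\cK'_n$ for the pair (II). By Lemma \ref{tor},
\[ D_{p,q}:=\Tor(A/A_p,B/B_q)=(A_pB_1\cap A_1B_q)/A_pB_q. \]
Let $\Omega_n$ be the group of families $\omega_p\in D_{p,n+1-p}$,
$1\le p\le n$, such that $\omega_p$ and $\omega_{p+1}$ have the same image in
$D_{p,n-p}$ for each $p<n$. Note that $\omega_1=0$ and $\omega_n=0$. Such a family
is represented by elements $s_1,\dots,s_n$ with
\begin{equation}\label{s}
s_1=s_n=0,\qquad s_p\in A_pB_1\cap A_1B_{n+1-p},\qquad
s_{p+1}-s_p\in A_pB_{n-p}.
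\end{equation}

\begin{prop}\label{key}
For every $n\ge2$ there is a natural exact sequence
\[ \Omega_n\xrightarrow{\ \partial\ }E_n\xrightarrow{\ \mu\ }
   \Sigma_n/\Sigma_{n+1}\to0. \]
Here $\mu$ is induced by summation, and the component of $\partial\omega$ in
$\bar A_p\ot\bar B_{n-p}$ is the class of $s_{p+1}-s_p$.
\end{prop}

\begin{proof}
We have $\bar A_p\ot\bar B_{n-p}=A_pB_{n-p}/Z_p$, where
$Z_p=A_{p+1}B_{n-p}+A_pB_{n+1-p}$, and $Z_1+\dots+Z_{n-1}=\Sigma_{n+1}$. So $\mu$
is defined and onto. For $1<p<n$, the ambiguity $A_pB_{n+1-p}$ of $s_p$ lies in
both $Z_{p-1}$ and $Z_p$, so $\partial$ is well defined. The differences
$s_{p+1}-s_p$ add up to $0$, so $\mu\partial=0$.

Conversely, represent an element of $\Ker\mu$ by $x_p\in A_pB_{n-p}$,
$1\le p\le n-1$. Their sum lies in $\sum Z_p$, so after changing representatives
it is $0$. Put
\[ s_p=x_1+\dots+x_{p-1}=-(x_p+\dots+x_{n-1}). \]
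The first expression lies in $A_1B_{n+1-p}$ and the second in $A_pB_1$. Hence
(\ref{s}) holds, and $s_{p+1}-s_p=x_p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{deg2} and \ref{deg3}]
We have $\Omega_2=0$ and $\Omega_3=D_{2,2}=\Tor(\bar A_1,\bar B_1)$. For $n=3$ the
map $\partial$ sends $s_2=k\,a\ot b$ to $([-s_2],[s_2])$, so it is $\delta^{11}$.
Now use Proposition \ref{split} and (\ref{table}). By (\ref{binom}),
$\delta^{11}$ is $\delta_2$ for the pair (I). It is $\delta_3$ for the pair (II),
because $v=1\ot x^{\{k\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg4}]
(a) The group $\Omega_4$ is the fibre product of $D_{3,2}$ and $D_{2,3}$ over
$D_{2,2}$. The six-term sequences
\begin{gather*}
0\to\Tor(\bar A_2,\bar B_1)\to D_{3,2}\to D_{2,2}
 \xrightarrow{\tau_1}\bar A_2\ot\bar B_1,\\
0\to\Tor(\bar A_1,\bar B_2)\to D_{2,3}\to D_{2,2}
 \xrightarrow{\tau_2}\bar A_1\ot\bar B_2
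\end{gather*}
therefore give an exact sequence
\[ 0\to\Tor(\bar A_2,\bar B_1)\oplus\Tor(\bar A_1,\bar B_2)\to\Omega_4\to
   \Ker\delta^{11}\to0. \]
Here $\partial$ is given by $([-s_3],[s_3-s_2],[s_2])$. Taking
$(s_3,s_2)=(k\,a\ot b,0)$ or $(0,k\,a\ot b)$ shows that it restricts to $\xi_2$ on
the left-hand group. So it induces a map
$\xi_3\colon\Ker\delta^{11}\to\Coker\xi_2$, whose cokernel is
$\Coker\partial\cong\Sigma_4/\Sigma_5$.

(b) Put $\mathbf n_i=n_i-1$ and $\mathbf t_j=t_j-1$. The map $g\mapsto g-1$ is
additive on $T_2$ modulo $I^4(T)$, so (\ref{binom}) gives
\begin{equation}\label{exp}
\sum_jk_{ij}\mathbf t_j\equiv\Big(\prod_jt_j^{k_{ij}}-1\Big)
 -\sum_j\Big(\tbinom{k_{ij}}2\mathbf t_j^2+\tbinom{k_{ij}}3\mathbf t_j^3\Big)
 \pmod{I^4(T)}.
\end{equation}
Since $\bigoplus_i\langle\bar n_i\rangle$ is a direct summand of $N^{AB}$, we have
$\tau_2\omega=0$ exactly when, for each $i$, the class of (\ref{exp}) in $U_2(T)$
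is divisible by $a_i$.

Extend the $\bar t_j$ to a cyclic basis of $T^{ab}$. The defining relations of
$U_2(T)$ merely eliminate the products $\bar t_l\bar t_j$ with $l>j$. So $U_2(T)$
is the direct sum of $T_2/T_3$ and the cyclic groups
$\langle\bar t_j\bar t_l\rangle$, $j\le l$, and $\bar t_j^2$ has order $b_j$.
Hence $\tau_2\omega=0$ if and only if (ii) holds and $d_{ij}$ divides
$\binom{k_{ij}}2$ for all $i,j$. As $d_{ij}$ divides $k_{ij}$, the latter
condition is (i). In the same way, $\tau_1\omega=0$ is equivalent to (i) and (iii).

Assume (i)--(iii). Substitute (ii) and
$\binom{k_{ij}}2=c_{ij}(a_ip_{ij}+b_jq_{ij})$ in (\ref{exp}), and recall that
$b_j\mathbf t_j$ has class $t_j^{\{b_j\}}$. This gives the first of the equations
\[ \sum_jk_{ij}\mathbf t_j=a_i\tilde\beta_i+\tilde\beta'_i,\qquad
   \sum_ik_{ij}\mathbf n_i=b_j\tilde\alpha_j+\tilde\alpha'_j, \]
with $\tilde\beta_i\in B_2$ and $\tilde\beta'_i\in B_3$ of classes $\beta_i$ and
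$\beta'_i$. The second is obtained likewise, with $\tilde\alpha_j\in A_2$ and
$\tilde\alpha'_j\in A_3$ of classes $\alpha_j$ and $\alpha'_j$. Now $\omega$ is
represented by $w=\sum k_{ij}\,\mathbf n_i\ot\mathbf t_j$, and it lifts to the
element of $\Omega_4$ given by
\begin{align*}
s_2&=\sum_i\mathbf n_i\ot\tilde\beta'_i=w-\sum_ia_i\mathbf n_i\ot\tilde\beta_i,\\
s_3&=\sum_j\tilde\alpha'_j\ot\mathbf t_j=w-\sum_j\tilde\alpha_j\ot b_j\mathbf t_j.
\end{align*}
The triple $([-s_3],[s_3-s_2],[s_2])$ is the asserted one.
\end{proof}

\section{Proofs for section 3}

\begin{lemma}\label{van}
If $\Tor(\bar A_p,B/B_{n-p})=0$ for $1\le p\le n-2$, then
$\mu\colon E_n\to\Sigma_n/\Sigma_{n+1}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $(\omega_p)\in\Omega_n$, so that $\omega_1=0$ and $\omega_n=0$. If
$\omega_p=0$ with $p\le n-2$, then $\omega_{p+1}$ lies in the kernel of
$D_{p+1,n-p}\to D_{p,n-p}$, which is $\Tor(\bar A_p,B/B_{n-p})=0$. Thus
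$\Omega_n=0$, and Proposition \ref{key} applies.
\end{proof}

Both theorems follow from this lemma and Proposition \ref{split}. The hypothesis
of Theorem \ref{tfN} is exactly that of the lemma for the pair (II). For Theorem
\ref{tfT} take the pair (I) and use Proposition \ref{tf}. If $p\le n-k-2$, then
$\bar A_p$ is torsion-free. Otherwise $n-p\le k+1$, and $B/B_{n-p}$ is
torsion-free as an iterated extension of the groups $Q_s(T)$, $s<n-p$.

The first assertions of Corollaries \ref{corT} and \ref{corN} now follow from
Proposition \ref{tf}, and the symmetric powers come from the
Poincar\'e--Birkhoff--Witt theorem. Finally, if $N$ is free on a set $S$, then
$I(N)$ is a free left $\Z N$-module on the elements $x-1$, $x\in S$. Hence
$\Lambda_jI(N)/\Lambda_{j+1}I(N)\cong Q_j^\cN(N)\ot N^{ab}$, and Proposition
\ref{tf} gives the last assertion of Corollary \ref{corN}.\hfill$\Box$

\end{document}
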